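# The sharp continuum limit of the superintegrable finite oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miki, Post, Vinet and Zhedanov built an $SU(2)$-invariant oscillator on a triangular grid of side $N$ and showed that each fixed eigenfunction tends to a product of Hermite functions. For the $SU(d)$-invariant model in any dimension $d$, we determine the order of the error for every eigenfunction. For $d\ge2$, the limit holds uniformly on states of energy at most $n$ if and only if $n=o(N^{1/3})$, and we compute the exact transition profile. No change of coordinates or of gauge improves this threshold. Unitary corrections extend the approximation to $n\le N^{1-\delta}$ for every $\delta>0$. The case $d=1$ settles a question of Chauleur and Faou.

## 1. Introduction

### 1.1 The model

Fix $d\ge1$ and positive numbers $p_0,\dots,p_d$ with sum $1$. Fix real functions $v_0\equiv1,v_1,\dots,v_d$ on $\{0,\dots,d\}$ that are orthonormal for the weights $p_i$. Put
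$$v(i)=(v_1(i),\dots,v_d(i)),\qquad \varepsilon=N^{-1/2},\qquad \Lambda_N=\{x\in\mathbb Z_{\ge0}^{d+1}:|x|=N\}.$$
The multivariate Krawtchouk functions $\psi_m$, for $m\in\mathbb Z_{\ge0}^d$ with $|m|\le N$, are defined by
$$\Big(\frac{N!\,p^x}{x!}\Big)^{1/2}\prod_{i=0}^d(1+v(i)\cdot w)^{x_i}=\sum_m\Big(\frac{N!}{m!\,(N-|m|)!}\Big)^{1/2}\psi_m(x)\,w^m .$$
They form an orthonormal basis of $\ell^2(\Lambda_N)$. For $0\le a,b\le d$ let
$$(\mathcal E_{ab}\psi)(x)=\sum_{i,j=0}^d\sqrt{p_ip_j}\,v_a(i)v_b(j)\sqrt{x_i(x_j+1-\delta_{ij})}\;\psi(x-e_i+e_j).$$
View $\ell^2(\Lambda_N)$ as the $N$-particle space of $d+1$ bosonic modes. Then the $\psi_m$ are the occupation states of the modes rotated by the orthogonal matrix $(\sqrt{p_i}\,v_a(i))$; see [4]. Thus, with $m_0=N-|m|$,
$$\mathcal E_{ab}\psi_m=\sqrt{m_b(m_a+1-\delta_{ab})}\;\psi_{m+e_a-e_b}.\tag{1}$$

From now on the indices $a,b,c$ run from $1$ to $d$. The Hamiltonian is $\mathcal H=\sum_a\mathcal E_{aa}=N-\mathcal E_{00}$. It satisfies $\mathcal H\psi_m=|m|\psi_m$, and the $\mathcal E_{ab}$ generate its $U(d)$ symmetry. For $d=2$ this is the model of [1], conjugated by the ground state. The Rahman and Tratnik polynomials are, up to normalization, the ratios $\psi_m/\psi_0$ for the corresponding choices of $v$.

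In $L^2(\mathbb R^d)$ put
$$B_a=\tfrac12y_a+\partial_a,\qquad E_{ab}=B_a^\dagger B_b,\qquad H=\sum_aE_{aa}.$$
The Hermite functions are $h_0=(2\pi)^{-d/4}e^{-|y|^2/4}$ and $h_m=(B^\dagger)^mh_0/\sqrt{m!}$. We call $|m|$ the *level* of $h_m$. Let $\Pi_n$ be the orthogonal projection onto $\mathcal F_n=\operatorname{span}\{h_m:|m|\le n\}$.

The rescaled position of a site is $y(x)=\varepsilon\sum_ix_iv(i)$. Equivalently,
$$x_i=Np_i\,(1+\varepsilon\,v(i)\cdot y).\tag{2}$$
These points lie in a coset $\Gamma_N$ of $\varepsilon\Gamma$, where $\Gamma$ is the lattice generated by the vectors $v(i)-v(0)$. The cell volume of $\Gamma_N$ is $s_N=\varepsilon^d(p_0\cdots p_d)^{-1/2}$.

Define the sampling map $S$ and the unitary map $K:\mathcal F_N\to\ell^2(\Lambda_N)$ by
$$(Sf)(x)=\sqrt{s_N}\,f(y(x)),\qquad Kh_m=\psi_m .$$
By (1), $\mathcal E_{ab}K=KE_{ab}$. The continuum limit is the assertion that $K$ is close to $S$.

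### 1.2 Previous results

**Several variables.** The Hermite limit was obtained in [1] for $d=2$ and fixed $m$, without a rate. The polynomials for general $d$ are due to Griffiths [2], and their Lie theory is developed in [3, 4]. Iliev and Xu [5] obtain the $d$-dimensional oscillator and its symmetry algebra as a limit of discrete systems. Continuum limits of related superintegrable models appear in [6–9]. To my knowledge, all these limits are taken at the level of difference operators or at fixed quantum numbers.

**One variable.** More is known here.

- Sharapudinov [10] (as quoted in [11]) proved a pointwise Hermite approximation for degree $n=O(N^{1/3})$, with error $O(n^{7/4}N^{-1/2})$.
- Minabutdinov [11] gave expansions to all orders at fixed degree.
- Li–Wong [12] and Dai–Wong [13] gave uniform asymptotics for degree proportional to $N$.
- For $p=(\frac12,\frac12)$ and mesh $\mathsf h=\sqrt{2/N}$, Chauleur and Faou [14, Theorem 2] proved a weighted $\ell^2$ error bound $O(\mathsf h^{2-\delta})$ for $n\le\frac\delta3|\log\mathsf h|$. They conjectured that this logarithmic range can be replaced by a polynomial one, $n\lesssim\mathsf h^{-\delta}$.

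The general Rahman–Griffiths polynomials are not products of one-variable polynomials, so these results do not apply to them directly.

### 1.3 New results

Constants may depend on $d,p,v$ and on stated orders of expansion, but never on $N$, $n$ or $m$. Define
$$\kappa_{abc}=\sum_ip_i\,v_a(i)v_b(i)v_c(i),\qquad \gamma=\frac{1-2p_*}{\sqrt{p_*(1-p_*)}},\qquad p_*=\min_ip_i .$$
We write $\kappa(\cdot,\cdot,\cdot)$ for the associated trilinear form. Note that $\gamma>0$ unless $d=1$ and $p=(\frac12,\frac12)$.

**Theorem 1 (every eigenfunction).** Let
$$w(m)^2=\sum_{a,b,c}\kappa_{abc}^2(m_a+1)(m_b+1)(m_c+1),\qquad \Delta(m)=\frac{w(m)}{\sqrt N}+\frac{(|m|+1)^2}{N}.$$
There are $c,C,N_0>0$ such that, for all $N\ge N_0$ and all $|m|\le N$,
$$c\min\{1,\Delta(m)\}\le\|\psi_m-Sh_m\|\le C\min\{1,\Delta(m)\}.$$

The next theorem treats all superpositions of states of energy at most $n$. Put $\mathcal D_N(n)=\|(K-S)\Pi_n\|$, and for $q,\eta\in\mathbb R^d$ put
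$$\Phi(q+i\eta)=\kappa(q,q,\eta)+\tfrac13\kappa(\eta,\eta,\eta).$$

**Theorem 2 (threshold and profile).**

(a) For $N\ge N_0$ and $0\le n\le N$,
$$\mathcal D_N(n)\asymp\begin{cases}\min\{1,(n+1)^{3/2}/\sqrt N\}&\text{if }\gamma>0,\\ \min\{1,(n+1)^2/N\}&\text{if }\gamma=0.\end{cases}$$

(b) If $\gamma>0$, $n\to\infty$ and $n=o(N)$, then
$$\mathcal D_N(n)=(2+o(1))\,\sin\Big(\min\Big\{\frac\pi2,\ \frac{\gamma\,n^{3/2}}{\sqrt{18N}}\Big\}\Big).$$

(c) If $m/N^{1/3}\to\mu\in[0,\infty)^d$, then
$$\langle\psi_m,Sh_m\rangle\to\int_{[0,2\pi]^d}\exp\big(i\Phi(\sqrt{\mu_1}e^{i\theta_1},\dots,\sqrt{\mu_d}e^{i\theta_d})\big)\frac{d\theta}{(2\pi)^d}.$$

The threshold $N^{1/3}$ is not caused by our choice of coordinates.

**Theorem 3 (no coordinates or gauge do better).** Let $\gamma>0$. There are $c,n_0>0$ with the following property. Let $n_0\le n\le N$, let $\phi:\Lambda_N\to\mathbb R^d$ and $g:\Lambda_N\to\mathbb C$ be arbitrary, and put $(Tf)(x)=g(x)f(\phi(x))$. Then
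$$\|(K-T)\Pi_n\|\ge c\min\{1,n^{3/2}/\sqrt N\}.$$

Nonlocal corrections do pass the threshold. Let $\mathcal W_j$ be the space of polynomials of degree at most $j$ in the $y_a$ and $\partial_a$. For $Q\in\mathcal W_j$ write $\hat Q=\Pi_NQ\Pi_N$.

**Theorem 4 (all orders).** There are real antisymmetric operators $A_j\in\mathcal W_{j+2}$, independent of $N$, such that for all $k\ge1$ and $0\le n\le N$,
$$\big\|\big(K-S\,e^{-\varepsilon\hat A_1}\cdots e^{-\varepsilon^{k-1}\hat A_{k-1}}\big)\Pi_n\big\|\le C_k\,\delta_k(n),\qquad \delta_k(n):=\varepsilon^k(n+1)^{1+k/2}.$$
The first of them is
$$A_1=A:=U-U^\dagger,\qquad U=\sum_{a,b,c}\kappa_{abc}\big(\tfrac1{12}B_aB_bB_c+\tfrac14B_a^\dagger B_bB_c\big).$$

The bound tends to zero for $n=o(N^{k/(k+2)})$. For fixed $m$, taking $k$ large and expanding the exponentials gives
$$\sup_x|s_N^{-1/2}\psi_m(x)-h_m(y(x))|=O(\varepsilon),$$
which recovers the limit of [1] on the grid, with a rate.

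**Corollary 5.** Let $d=1$ and $p=(\frac12,\frac12)$, and extend $\psi_n$ by zero to $\Gamma_N$. For $\sigma\ge0$ and all $n\le N$,
$$\big\|(1+|y|)^\sigma(\psi_n-\sqrt{s_N}\,h_n)\big\|_{\ell^2(\Gamma_N)}\le C_\sigma\,\mathsf h^2(n+1)^{2+\sigma/2}.$$

So the bound $O(\mathsf h^{2-\delta})$ of [14] holds in the polynomial range $n\lesssim\mathsf h^{-2\delta/(4+\sigma)}$. For $\sigma=0$, Theorem 1 shows that it holds exactly when $n=O(\mathsf h^{-\delta/2})$. The conjectured polynomial range is therefore correct. If $\delta$ denotes the same number in the range and in the error bound, the sharp exponent is $\delta/2$.

**Method.** Sampling approximately intertwines the two $U(d)$ actions. Averaging over the group makes it approximately scalar on each energy level, with no loss from the dimension of that level. This is where superintegrability enters. The other tools are classical: successive conjugations as in Birkhoff normal forms, the Holstein–Primakoff formula, and coherent-state bounds in the style of Berezin and Lieb.

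## 2. Preliminaries

We use throughout that $Q\in\mathcal W_j$ changes the level by at most $j$ and satisfies
$$\|Q\Pi_n\|\le C_Q(n+1)^{j/2}.\tag{3}$$
In Lemmas 6 and 7 we assume $n\le C_0N$, for an arbitrary fixed $C_0$.

**Lemma 6 (sampling).** Let $f,g\in\mathcal F_n$.

(a) Uniformly in $y_0\in\mathbb R^d$, we have $s_N\sum_{y\in y_0+\varepsilon\Gamma}|f(y)|^2\le C\|f\|^2$. In particular $\|S\Pi_n\|\le C$.

(b) For $|\theta|\le\sqrt n$ and every $L\ge1$,
$$\Big|\sum_{x\in\Lambda_N}e^{i\theta\cdot y(x)}Sf(x)\,Sg(x)-\int e^{i\theta\cdot y}fg\,dy\Big|\le C_L\Big(\frac{n+1}N\Big)^L\|f\|\|g\|.$$

*Proof.* (a) Let $\Omega$ be a fundamental cell of $\Gamma$. The rescaled Sobolev inequality gives
$$s_N|f(y)|^2\le C\sum_{|\beta|\le d}\varepsilon^{2|\beta|}\int_{y+\varepsilon\Omega}|\partial^\beta f|^2 .$$
Sum over $y$ and apply (3).

(b) We may assume that $L$ is an integer with $2L>d$. Let $F=e^{i\theta\cdot y}fg$. By (3), $\|\partial^\beta F\|_1\le C(n+1)^L\|f\|\|g\|$ for $|\beta|=2L$. Poisson summation then gives the claim with the sum taken over all of $\Gamma_N$.

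By (2), the points of $\Gamma_N\setminus y(\Lambda_N)$ satisfy $|y|\ge c/\varepsilon$. By (a), they contribute at most $C\varepsilon^{2L}\||y|^{2L}f\|\|g\|$, and (3) finishes the proof. ∎

**Lemma 7 (expansion of the symmetries).** There are real operators $\rho_j^{ab}\in\mathcal W_{j+2}$, with $\rho_0^{ab}=E_{ab}$, such that for every $L\ge1$,
$$\Big\|\Big(\mathcal E_{ab}S-S\sum_{0\le j<L}\varepsilon^j\rho^{ab}_j\Big)\Pi_n\Big\|\le C_L\delta_L(n).$$
The operator $R_j=\sum_a\rho_j^{aa}$ changes the level only by integers congruent to $j$ modulo $2$. Moreover,
$$\|R_2h_m\|\ge\frac{(|m|+1)^2}{6d^2}.\tag{4}$$

*Proof.* Let $r(t)=\sqrt{\max(1+t,0)}$. By (2), $\mathcal E_{ab}Sf=S\mathcal L_{ab}f$, where
$$\mathcal L_{ab}f(y)=\varepsilon^{-2}\sum_{i,j}p_ip_jv_a(i)v_b(j)\;r\big(\varepsilon v(i)\cdot y\big)\;r\Big(\varepsilon v(j)\cdot y+\varepsilon^2\tfrac{1-\delta_{ij}}{p_j}\Big)\,f\big(y+\varepsilon v(j)-\varepsilon v(i)\big).$$
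Define $\rho_l^{ab}\in\mathcal W_{l+2}$ as the coefficient of $\varepsilon^l$ in the formal Taylor expansion.

Since $\sum_ip_iv_a(i)=0$, any term in the expansion of the last three factors that is independent of $i$ or of $j$ drops out. Hence there are no negative powers of $\varepsilon$, and
$$\rho_0^{ab}=\tfrac14y_ay_b+\tfrac12y_a\partial_b-\tfrac12y_b\partial_a-\partial_a\partial_b-\tfrac12\delta_{ab}=E_{ab}.$$
The series is invariant under $(\varepsilon,y,\partial)\mapsto(-\varepsilon,-y,-\partial)$, which gives the parity statement.

*The remainder.* Expand each of the three factors through order $L+1$. The remainder for $r$ is at most $C|t|^{L+2}$ for all real $t$. For $f$, use the integral remainder. Each of the finitely many discarded terms is then bounded by an average, over $t\in[0,1]$, of expressions
$$C\varepsilon^{l-2}(1+|y'|)^\alpha|\partial^\beta f(y')|,\qquad y'=y+t\varepsilon(v(j)-v(i)),$$
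with $l\ge L+2$ and $\alpha+|\beta|\le l$. By Lemma 6(a) and (3), its sampled norm is at most
$$C\varepsilon^{l-2}(n+1)^{l/2}\|f\|\le C\delta_L(n)\|f\|.$$

*Proof of (4).* As formal series, $\sum_a\mathcal L_{aa}=\varepsilon^{-2}-\mathcal L_{00}$. The part of $R_2$ that raises the level by $4$ is obtained by keeping the terms of top degree and substituting $y\mapsto\zeta$, $\partial\mapsto-\zeta/2$, where $\zeta=B^\dagger$. With $t_i=\varepsilon v(i)\cdot\zeta$, it is the $\varepsilon^4$ coefficient of
$$-\Big(\sum_ip_i\sqrt{1+t_i}\,e^{t_i/2}\Big)\Big(\sum_jp_j\sqrt{1+t_j}\,e^{-t_j/2}\Big).$$
We have
$$\sqrt{1+t}\,e^{t/2}=1+t+\tfrac{t^2}4+\tfrac{t^3}{12}-\tfrac{t^4}{96}+\cdots,\qquad \sqrt{1+t}\,e^{-t/2}=1-\tfrac{t^2}4+\tfrac{t^3}6-\tfrac{3t^4}{32}+\cdots.$$
So this part of $R_2$ equals
$$\tfrac5{48}\sum_ip_i(v(i)\cdot\zeta)^4+\tfrac1{16}(\zeta\cdot\zeta)^2 .$$
Its $\zeta_a^4$ coefficient is at least $\frac5{48}+\frac1{16}=\frac16$. Thus $\langle h_{m+4e_a},R_2h_m\rangle\ge(m_a+1)^2/6$. Choose $a$ with $m_a$ maximal. ∎

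We also need the position operator. Multiplication by $y_c(x)$ equals $\varepsilon(\mathcal E_{c0}+\mathcal E_{0c}+\sum_{a,b}\kappa_{abc}\mathcal E_{ab})$. By (1), its conjugate $Y_c=K^*y_c(x)K$ has the Holstein–Primakoff form
$$Y_c=\hat B_c^\dagger\sqrt{1-\varepsilon^2H}+\sqrt{1-\varepsilon^2H}\,\hat B_c+\varepsilon\sum_{a,b}\kappa_{abc}E_{ab}.$$
Since $y_c=B_c+B_c^\dagger$, it follows that
$$\Big\|\Big(Y_c-\hat y_c-\varepsilon\sum_{a,b}\kappa_{abc}E_{ab}\Big)\Pi_n\Big\|\le C\varepsilon^2(n+1)^{3/2}.\tag{5}$$
Sampling intertwines multiplication by $y_c$ with multiplication by $y_c(x)$. So the operator $X_1=K^*S$ on $\mathcal F_N$ satisfies
$$[X_1,\hat y_c]=(Y_c-\hat y_c)X_1\quad\text{on }\mathcal F_{N-1}.\tag{6}$$

## 3. Proof of Theorem 4

### 3.1 Remainder estimates

For a family of operators $T$ on $\mathcal F_N$ and $\alpha,\beta\ge0$, write $T=\mathcal O(\varepsilon^\alpha(n+1)^\beta)$ if both of the following hold:

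- $\|T\|$ grows at most polynomially in $N$;
- for each $\theta<1$, $\|T\Pi_n\|\le C_\theta\,\varepsilon^\alpha(n+1)^\beta$ for all $n\le N^\theta$.

These classes are stable under left multiplication by uniformly bounded operators. Also $\mathcal O(\delta_j)\subset\mathcal O(\delta_L)$ for $j\ge L$.

Call $T$ *negligible* if it is $\mathcal O(\varepsilon^\alpha)$ for every $\alpha$. A polynomially bounded family that vanishes on $\mathcal F_{N-C}$ is negligible. In particular, $\hat Q\hat Q'-\widehat{QQ'}$ is negligible for polynomial operators $Q,Q'$.

**Lemma 8.** Let $V$ be a product of a fixed number of factors $e^{tG}$, where $|t|\le1$ and $G=\varepsilon^k\hat Z$ for fixed $k\ge1$ and fixed real antisymmetric $Z\in\mathcal W_{k+2}$. Then for every $s>0$,
$$\|(I-\Pi_M)V\Pi_n\|\le C_s\Big(\frac{n+1}{M+1}\Big)^s.\tag{7}$$
Each class $\mathcal O(\varepsilon^\alpha(n+1)^\beta)$ is stable under right multiplication by $V$, uniformly in the parameters $t$.

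*Proof.* The block of $G$ from level $l$ to level $l'$ vanishes unless $|l-l'|\le k+2$, and its norm is at most $C\varepsilon^k(l+1)^{1+k/2}$. Conjugation by $(H+1)^s$ multiplies this block by $1+O(1/(l+1))$. Hence
$$\|(H+1)^sG(H+1)^{-s}-G\|\le C\varepsilon^k(N+1)^{k/2}\le C'.$$
Since $e^{tG}$ is unitary, Gronwall's inequality gives $\|(H+1)^se^{tG}(H+1)^{-s}\|\le e^{C'}$. This proves (7).

Now let $T=\mathcal O(\varepsilon^\alpha(n+1)^\beta)$, $n\le N^\theta$ and $\theta<\theta'<1$. Split the range of $V\Pi_n$ at the levels $2^j(n+1)$ that lie below $N^{\theta'}$. By (7),
$$\|TV\Pi_n\|\le C\varepsilon^\alpha(n+1)^\beta\sum_{j\ge0}2^{j(\beta-s)}+C\|T\|\,N^{-s(\theta'-\theta)}.$$
Take $s$ large. ∎

### 3.2 The induction

Suppose $A_1,\dots,A_{k-1}$ have been constructed. Put
$$V_k=e^{-\varepsilon\hat A_1}\cdots e^{-\varepsilon^{k-1}\hat A_{k-1}},\qquad X_k=K^*SV_k .$$
The matrix of $X_k$ in the basis $h_m$ is real, and $\|X_k\|\le C$.

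The induction hypothesis is that there are real $\rho^{ab}_{k,j}\in\mathcal W_{j+2}$, for $j\ge k$, independent of $N$, such that for every $L\ge k$,
$$E_{ab}X_k=X_k\Big(E_{ab}+\sum_{k\le j<L}\varepsilon^j\hat\rho^{ab}_{k,j}\Big)+\mathcal O(\delta_L).\tag{8}$$
For $k=1$ this is Lemma 7.

For $\theta<1$ and every $L$ we also have
$$\|\Pi_n(X_k^*X_k-I)\Pi_n\|\le CN^{-L}\qquad(n\le N^\theta).\tag{9}$$
To see this, use (7) to replace $V_k\Pi_n$ by $\Pi_MV_k\Pi_n$, with $M=\lfloor N^{\theta'}\rfloor$ and $\theta<\theta'<1$. Then apply Lemma 6(b) on $\mathcal F_M$.

**Step 1: $\|(X_k-I)\Pi_n\|\le C\delta_k(n)$ for all $n\le N$.** This is the estimate in Theorem 4.

Since $X_k$ is bounded, we may assume that $\delta=\delta_k(n)$ is smaller than a small fixed constant. Then $N$ is large and $n+1\le N^{k/(k+2)}$. By (8) with $L=k$,
$$\|[E_{ab},X_k]\Pi_n\|\le C\delta .$$

Let $\pi$ be the unitary representation of $U(d)$ generated by the $E_{ab}$. The levels are the symmetric powers of $\mathbb C^d$, so they are irreducible and pairwise inequivalent. Every $u\in U(d)$ equals $e^\xi$ for a skew-Hermitian $\xi$ of norm less than $4$. Integrating along $e^{t\xi}$, and using that $\pi$ commutes with $\Pi_n$, gives
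$$\|(\pi(u)X_k\pi(u)^{-1}-X_k)\Pi_n\|\le C\delta .$$
Let $X^\natural$ be the Haar average of $\pi(u)X_k\pi(u)^{-1}$. Then
$$\|(X_k-X^\natural)\Pi_n\|\le C\delta.\tag{10}$$
By Schur's lemma, $X^\natural$ acts on level $l$ as a scalar $c_l$. This scalar is the normalized trace of the corresponding block of $X_k$, so it is real. By (9) and (10), $\big||c_l|-1\big|\le C\delta$ for $l\le n$.

It remains to show that these $c_l$ are positive. The functions $\psi_0$ and $Sh_0$ are positive, and $\|V_kh_0-h_0\|\le C\varepsilon$. So $c_0\ge-C\varepsilon$, which forces $c_0$ to be near $+1$.

Next, $[y_1,A_j]\in\mathcal W_{j+1}$. Duhamel's formula and Lemma 8 therefore give $[\hat y_1,V_k]=\mathcal O(\varepsilon(n+1))$. By (6), $[X_1,\hat y_1]-(Y_1-\hat y_1)X_1$ is negligible. Put $f_l=h_{le_1}$. Moving the self-adjoint operator $Y_1-\hat y_1$ onto $f_{l+1}$ and using (5), we obtain
$$|\langle f_{l+1},[\hat y_1,X_k]f_l\rangle|\le C\varepsilon(l+1)\qquad(l<n).$$
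By (10), replacing $X_k$ by $X^\natural$ changes this matrix element by at most $C\delta\sqrt{l+1}$. For $X^\natural$ it equals $(c_l-c_{l+1})\sqrt{l+1}$. Therefore
$$|c_l-c_{l+1}|\le C\delta+C\varepsilon\sqrt{n+1}<1 .$$
So $c_0,\dots,c_n$ all have the same sign. Hence $|c_l-1|\le C\delta$, and (10) completes Step 1.

**Step 2: construction of $A_k$.** By Step 1, each matrix entry of $\varepsilon^{-k}(X_k-I)$ is bounded in $N$. Along a diagonal subsequence these matrices converge entrywise to a real infinite matrix $Z$. By (9) and Step 1, $Z$ is antisymmetric. By (8) with $L=k+1$,
$$[E_{ab},Z]=\rho^{ab}_{k,k}.\tag{11}$$

The space $\mathcal W_{k+2}$ is finite-dimensional and invariant under conjugation by $\pi$. Integrating (11) along one-parameter subgroups, block by block, shows that
$$\pi(u)Z\pi(u)^{-1}-Z\in\mathcal W_{k+2}\qquad(u\in U(d)).$$
The Haar average of $\pi(u)Z\pi(u)^{-1}$ is zero by Schur's lemma, because the diagonal blocks of $Z$ have trace zero. Averaging therefore gives $Z\in\mathcal W_{k+2}$. Set $A_k=Z$. Identity (11) does not involve $N$, so the subsequence plays no role in Step 3.

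**Step 3: (8) holds for $k+1$.** Let $G=\varepsilon^k\hat A_k$, and let $\rho$ denote the operator in parentheses in (8). Multiply (8) on the right by $e^{-G}$. Lemma 8 gives
$$E_{ab}X_{k+1}=X_{k+1}\,e^G\rho\,e^{-G}+\mathcal O(\delta_L).$$
Taylor's formula reads
$$e^G\rho e^{-G}=\sum_{l<L}\frac{\operatorname{ad}_G^l\rho}{l!}+\int_0^1\frac{(1-t)^{L-1}}{(L-1)!}\,e^{tG}(\operatorname{ad}_G^L\rho)\,e^{-tG}\,dt .$$
We have $[\mathcal W_{k+2},\mathcal W_{j+2}]\subset\mathcal W_{j+k+2}$. So, up to negligible operators, each $\operatorname{ad}_G^l\rho$ is a finite sum of terms $\varepsilon^j\hat Q$ with $Q\in\mathcal W_{j+2}$ real and $j\ge kl$.

The terms with $j\ge L$ are $\mathcal O(\delta_L)$ by (3). So is the integral, by Lemma 8. The coefficients with $j<L$ do not depend on $L$. They vanish for $0<j<k$, and the coefficient of $\varepsilon^k$ is $\rho^{ab}_{k,k}+[A_k,E_{ab}]=0$ by (11). This closes the induction.

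**Identification of $A_1$.** Divide (6) by $\varepsilon$ and take matrix entries along the subsequence of Step 2. By (5),
$$[A_1,y_c]=\sum_{a,b}\kappa_{abc}E_{ab}.$$
The commutation relations give $[U,y_c]=\frac12\sum_{a,b}\kappa_{abc}E_{ab}$, so $A=U-U^\dagger$ satisfies the same identity. Thus $A_1-A\in\mathcal W_3$ commutes with every $y_c$, and so it is multiplication by a polynomial. It is real and antisymmetric, hence zero. ∎

We record two consequences. From (11) with $k=1$,
$$R_1=[H,A]=-\tfrac14\sum_{a,b,c}\kappa_{abc}\big(B_aB_bB_c+B_a^\dagger B_bB_c+\text{adjoints}\big).\tag{12}$$
From Step 1 with $k=2$ and Lemma 8,
$$K^*S=e^{\varepsilon\hat A}+\mathcal O(\delta_2).\tag{13}$$

## 4. Proofs of Theorem 1 and Corollary 5

Write $n=|m|$ and $\Delta=\Delta(m)$.

### 4.1 Upper bound

The formula for $A$ gives $\|Ah_m\|\le Cw(m)$. By Theorem 4 with $k=2$,
$$\|\psi_m-Sh_m\|\le C\delta_2(n)+C\|(e^{-\varepsilon\hat A}-I)h_m\|\le C\Delta .$$
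The error is also bounded by a constant, by Lemma 6(a).

### 4.2 Lower bound for $n+1\le c_0N$

Here $c_0$ is a small constant. Let $D=\mathcal H-n$ and $\varphi=Sh_m$. Since $D$ is self-adjoint and $D\psi_m=0$,
$$\|D\varphi\|^2=\langle D^2\varphi,\varphi-\psi_m\rangle\le\|D^2\varphi\|\,\|\varphi-\psi_m\|.\tag{14}$$

We first bound $\|D\varphi\|$ from below. By (12),
$$\tfrac14w(m)\le\|R_1h_m\|\le Cw(m).$$
The lower bound comes from the component at level $n+3$, where distinct multisets $\{a,b,c\}$ give orthogonal vectors.

By parity, $R_1h_m\perp R_2h_m$. With (4), this gives $\|\varepsilon R_1h_m+\varepsilon^2R_2h_m\|\ge c\Delta$. For small $c_0$, Lemma 6(b) gives $\|Sf\|\ge\frac12\|f\|$ on $\mathcal F_{n+4}$. Also $\delta_3(n)\le\sqrt{c_0}\,\Delta$. So Lemma 7 with $L=3$ yields, for small $c_0$,
$$\|D\varphi\|\ge\tfrac c2\Delta-C\delta_3(n)\ge c'\Delta .$$

We next bound $\|D^2\varphi\|$ from above. Lemma 7 with $L=6$ gives $D\varphi=Sg+r$, where
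$$g=\sum_{j=1}^5\varepsilon^jR_jh_m,\qquad\|g\|\le C\Delta,\qquad\|r\|\le C\varepsilon^6(n+1)^4 .$$
Since $\|D\|\le N$, we have $\|Dr\|\le C\Delta^2$.

The vector $g$ involves only $h_{m'}$ with $m'$ at bounded distance from $m$, and for these $w(m')\le Cw(m)$. Lemma 7 with $L=2$ therefore gives
$$\|DSg\|\le C\big(\|(H-n)g\|+\varepsilon\|R_1g\|+\delta_2(n)\|g\|\big)\le C(\Delta+\Delta^2).$$
Now (14) gives $\|\varphi-\psi_m\|\ge c\Delta/(1+\Delta)$, as required.

### 4.3 Lower bound for $n+1>c_0N$

We must show that the error stays bounded away from zero for large $N$. Suppose it does not. Then along a sequence $N\to\infty$ we have $\|\psi_m-Sh_m\|\to0$ and $m/N\to\mu$, where $|\mu|:=\sum_a\mu_a\in(0,1]$.

Let $\lambda$ be the law of $(2\sqrt{\mu_a}\cos\theta_a)_a$, with independent uniform angles $\theta_a$. We claim that
$$\lambda_N:=s_N\sum_{y\in\Gamma_N}h_m(y)^2\,\delta_{\varepsilon y}\longrightarrow\lambda\quad\text{weakly}.$$

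Let
$$F(\xi)=\int h_m^2e^{i\xi\cdot y}dy=\prod_ae^{-\xi_a^2/2}L_{m_a}(\xi_a^2),$$
where $L_j$ is the Laguerre polynomial. Each factor has modulus at most $1$. The standard Laguerre estimates [15, Lemma 1.5.3] give $|e^{-t/2}L_j(t)|\le Ct^{-1/4}$ for all $j\ge0$ and $t\ge1$. So $F(\xi)\to0$ as $|\xi|\to\infty$, uniformly in $m$. By (3), also $|F(\xi)|\le C(\varepsilon|\xi|)^{-d-1}$.

By Poisson summation, the Fourier transform of $\lambda_N$ at $t$ is a sum of the terms $F(\varepsilon t+\xi/\varepsilon)$, multiplied by phases, over $\xi$ in the dual lattice of $\Gamma$. The sum over $\xi\ne0$ tends to zero by dominated convergence. The term $F(\varepsilon t)$ tends to the Fourier transform of $\lambda$ by the method of moments, since
$$\langle h_m,(\varepsilon y_a)^{2j}h_m\rangle\to\tbinom{2j}j\mu_a^j$$
and the odd moments vanish. This proves the claim.

The total mass of $\lambda_N$ tends to $1$, and $\|\psi_m-Sh_m\|\to0$. Hence the probability measures $\sum_x\psi_m(x)^2\delta_{\varepsilon y(x)}$ also converge to $\lambda$. In particular, $\lambda$ is supported in the simplex $\{u:1+v(i)\cdot u\ge0\text{ for all }i\}$. On this simplex put
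$$W(u)=\sum_ip_i\sqrt{1+v(i)\cdot u}.$$

The matrix $\mathcal E_{00}$ is symmetric, has nonnegative entries, and connects only equal or neighbouring sites. Its row sums are $NW(\varepsilon y(x))^2+O(\sqrt N)$.

Let $\chi\ge0$ be continuous. Multiply the equation $(N-n)\psi_m=\mathcal E_{00}\psi_m$ by $N^{-1}\chi(\varepsilon y(x))\psi_m(x)$ and sum over $x$. Using $2\psi_m(x)\psi_m(x')\le\psi_m(x)^2+\psi_m(x')^2$ and uniform continuity, we obtain in the limit
$$(1-|\mu|)\int\chi\,d\lambda\le\int\chi W^2\,d\lambda .$$
So $W\ge\sqrt{1-|\mu|}$ on the support of $\lambda$.

That support contains $\pm u$, where $u=(2\sqrt{\mu_a})_a$. Put $t_i=v(i)\cdot u\in[-1,1]$, so that $\sum_ip_it_i^2=4|\mu|>0$. For $0<|t|\le1$,
$$\tfrac12\big(\sqrt{1+t}+\sqrt{1-t}\big)<\sqrt{1-t^2/4}.$$
By this inequality and concavity,
$$\tfrac12\big(W(u)+W(-u)\big)<\sum_ip_i\sqrt{1-t_i^2/4}\le\sqrt{1-|\mu|}.$$
This is a contradiction, and Theorem 1 follows. ∎

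### 4.4 Proof of Corollary 5

By Hölder's inequality it suffices to treat the weights $|y|^\sigma$ with $\sigma$ a nonnegative integer. Here $\kappa=0$, so $A=0$. If $n+\sigma\le N$, then on $\Lambda_N$
$$y^\sigma(\psi_n-Sh_n)=K(Y_1^\sigma-y^\sigma)h_n+(K-S)y^\sigma h_n .$$
The first term is $O(\varepsilon^2(n+1)^{1+\sigma/2})$, by (5) and telescoping. The second is $O(\varepsilon^2(n+1)^{2+\sigma/2})$, by Theorem 4 with $k=2$. If $n+\sigma>N$, the trivial bound $CN^{\sigma/2}$ on $\Lambda_N$ suffices.

Outside $y(\Lambda_N)$ we have $\varepsilon|y|\ge1$. By Lemma 6(a), these points contribute at most $C\varepsilon^2\|y^{\sigma+2}h_n\|\le C\varepsilon^2(n+1)^{1+\sigma/2}$. ∎

## 5. Proof of Theorem 2

**Part (a).** The upper bounds are Theorem 4 with $k=1$, and with $k=2$ when $\gamma=0$ (then $A=0$). The lower bounds are Theorem 1 with all $m_a=\lfloor n/d\rfloor$. Here we use that $\kappa\neq0$ when $\gamma>0$, which follows from the next lemma.

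**Lemma 9.** We have $\max_{e\in\mathbb R^d,\,|e|=1}\kappa(e,e,e)=\gamma$ and $\Phi_*:=\max_{|z|=1}|\Phi(z)|=\sqrt2\,\gamma/3$.

*Proof.* The functions $f(i)=v(i)\cdot e$ with $|e|=1$ are exactly those of mean $0$ and variance $1$ under $p$, and $\kappa(e,e,e)$ is the third moment of $f$. At a maximum, Lagrange multipliers show that all values of $f$ satisfy one quadratic equation. So $f$ takes two values.

If the positive value has probability $P$, the third moment is $(1-2P)/\sqrt{P(1-P)}$. This decreases in $P$, so the maximum is attained at $P=p_*$.

For $z=q+i\eta$ put $\alpha_\pm=\eta\pm q$. Then
$$6\Phi(z)=\kappa(\alpha_+,\alpha_+,\alpha_+)+\kappa(\alpha_-,\alpha_-,\alpha_-),\qquad|\alpha_+|^2+|\alpha_-|^2=2|z|^2 .$$
Hence $6|\Phi(z)|\le2^{3/2}\gamma|z|^3$. Equality holds when $q=\eta$ is a multiple of a maximizing $e$. ∎

Let $|z\rangle$ be the normalized coherent states, so that $B_a|z\rangle=z_a|z\rangle$. Since $A$ is normally ordered,
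$$\langle z|A|z\rangle=i\operatorname{Im}\big(\tfrac16\kappa(z,z,z)+\tfrac12\kappa(\bar z,z,z)\big)=i\Phi(z).\tag{15}$$

**Part (b).** Put $\tau=\varepsilon n^{3/2}$. By passing to subsequences, we may assume that $\tau$ converges in $[0,\infty]$.

Suppose first that $\tau$ is bounded. By (13),
$$\mathcal D_N(n)=\|(I-e^{\varepsilon\hat A})\Pi_n\|+o(\tau).$$

*Upper bound.* Let $L=\lfloor\sqrt n\rfloor$, $M=n+3L$ and $A'=\Pi_MA\Pi_M$. For $j\le L$ we have $\hat A^j\Pi_n=A'^j\Pi_n=A^j\Pi_n$. Taylor's formula for the two unitary groups gives
$$\|(e^{\varepsilon\hat A}-e^{\varepsilon A'})\Pi_n\|\le2(C\tau)^L/L!=o(\tau).$$

For a unit vector $f\in\mathcal F_M$, consider the probability measure $d\nu=\pi^{-d}|\langle z|f\rangle|^2dz$ on $\mathbb C^d$. It satisfies $\langle f,B^\alpha(B^\dagger)^\beta f\rangle=\int z^\alpha\bar z^\beta d\nu$. In particular,
$$\int|z|^4d\nu=\langle f,(H+d)(H+d+1)f\rangle\le(M+d+1)^2 .$$
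Rewriting $A$ with all $B^\dagger$ on the right changes its symbol $i\Phi$ only by linear terms. By Hölder's inequality,
$$|\langle f,Af\rangle|\le\int(\Phi_*|z|^3+C|z|)\,d\nu\le(\Phi_*+o(1))\,n^{3/2}.$$
Thus $\varepsilon\|A'\|\le(\Phi_*+o(1))\tau$. The spectral theorem gives
$$\mathcal D_N(n)\le2\sin\big(\tfrac12\min\{\pi,\Phi_*\tau\}\big)+o(\tau).$$

*Lower bound.* Fix $\zeta\in\mathbb C^d$ with $|\zeta|<1$, and put $z=\sqrt n\,\zeta$. The level distribution of $|z\rangle$ is Poisson with mean $n|\zeta|^2$. So $f=\Pi_n|z\rangle$ is exponentially close to $|z\rangle$, even after applying $A$.

Expanding $A$ in powers of $B-z$ and $B^\dagger-\bar z$ gives $\|(A-i\Phi(z))|z\rangle\|=O(n)$. By Duhamel's formula,
$$\|(e^{\varepsilon\hat A}-e^{i\tau\Phi(\zeta)})f\|=O(\varepsilon n)=o(\tau).$$
Hence $\mathcal D_N(n)\ge|1-e^{i\tau\Phi(\zeta)}|-o(\tau)$. As $\zeta$ varies, $\Phi(\zeta)$ takes every value in $(-\Phi_*,\Phi_*)$, so this matches the upper bound. Finally, $\Phi_*/2=\gamma/\sqrt{18}$.

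Suppose now that $\tau\to\infty$. Since $\mathcal D_N(n)$ is nondecreasing in $n$, the bounded case gives $\liminf\mathcal D_N(n)\ge2$. Since $n=o(N)$, Lemma 6(b) gives $\mathcal D_N(n)\le1+\|S\Pi_n\|=2+o(1)$.

**Part (c).** By (13), $\langle\psi_m,Sh_m\rangle=\langle h_m,e^{\varepsilon\hat A}h_m\rangle+o(1)$.

The operator $\varepsilon A$ is a homogeneous cubic in $N^{-1/6}B_a$ and $N^{-1/6}B_a^\dagger$. At bounded distance from $m$, these operators shift the index by $\mp e_a$, with weights tending to $\sqrt{\mu_a}$. A word contributes to a diagonal matrix element only if its total shift is zero. Hence, for each fixed $j$,
$$\langle h_m,(\varepsilon A)^jh_m\rangle\to\int\big(i\Phi(\sqrt{\mu_1}e^{i\theta_1},\dots,\sqrt{\mu_d}e^{i\theta_d})\big)^j\frac{d\theta}{(2\pi)^d}.$$
The Taylor remainder of order $L$ is at most $\|(\varepsilon\hat A)^Lh_m\|/L!$, whose upper limit is at most $C^L/L!$. Let $L\to\infty$. ∎

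## 6. Proof of Theorem 3

Every map $Tf=g\cdot(f\circ\phi)$ preserves the pointwise identity $f_0f_2=f_1^2$. We show that $K$ violates it by a definite amount.

Let $\tau=\varepsilon n^{3/2}$. Assume first that $n\ge n_1$ and $\tau\le\tau_0$, where $n_1$ is a large constant and $\tau_0\le1$ is a small one.

Choose a unit vector $e$ with $\kappa(e,e,e)=\gamma$, and put $\xi=\frac1{16}\sqrt n\,e$. For $j=0,1,2$ define
$$q(y)=\sum_{l\le n/2}\frac{(i\xi\cdot y)^l}{l!},\qquad f_j=q^jh_0\in\mathcal F_n,\qquad u_j=\exp(ij\,\xi\cdot y)\,h_0 .$$
Then $f_0f_2=f_1^2$, and $u_j$ is the coherent state with parameter $z=ij\xi$.

Let $s=\lfloor n/2\rfloor+1$. We have $|q-\exp(i\xi\cdot y)|\le|\xi\cdot y|^s/s!$. A standard Gaussian has $L^r$ norm at most $\sqrt r$, and $s!\ge(s/3)^s$. Therefore
$$\|q-\exp(i\xi\cdot y)\|_{L^4(h_0^2dy)}\le(6|\xi|/\sqrt s)^s\le(3/5)^s .$$
Consequently $\|f_j-u_j\|=O(\exp(-cn))$.

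Consider the bilinear form
$$\beta(f,f')=\sum_{x\in\Lambda_N}\exp(-2i\xi\cdot y(x))\,Kf(x)\,Kf'(x).$$
Theorem 4 with $k=2$ and Taylor's formula give $Kf_j=S(f_j-\varepsilon Af_j)+O(\tau^2)$ in norm. By Lemma 6(b),
$$\beta(f_j,f_{2-j})=\int\exp(-2i\xi\cdot y)\big(f_jf_{2-j}-\varepsilon f_{2-j}Af_j-\varepsilon f_jAf_{2-j}\big)dy+O(\tau^2).$$

Now $\exp(-2i\xi\cdot y)\,u_{2-j}=\overline{u_j}$. The operator $A$ is antisymmetric, and $\|Af_j\|$ and $\|Au_j\|$ are $O(n^{3/2})$. So (15) gives
$$\int\exp(-2i\xi\cdot y)\,f_{2-j}\,Af_j\,dy=i\Phi(ij\xi)+O\big(n^{3/2}\exp(-cn)\big),$$
where $\Phi(ij\xi)=\frac13j^3\gamma|\xi|^3$. In the following difference the terms of order zero cancel, leaving
$$\beta(f_0,f_2)-\beta(f_1,f_1)=-\frac{2i\gamma}{16^3}\,\tau+O\big(\tau^2+\tau\exp(-cn)\big).\tag{16}$$
For suitable $n_1$ and $\tau_0$, the right side has modulus at least $\gamma\tau/16^3$.

Let $\delta=\|(K-T)\Pi_n\|$. We may assume $\delta\le1$. Since $Tf_0\,Tf_2=(Tf_1)^2$ at every site, Cauchy–Schwarz bounds the left side of (16) by $C\delta$. Hence $\delta\ge c\tau$.

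If $\tau>\tau_0$, apply this result with $n'=\lfloor(\tau_0^2N)^{1/3}\rfloor\le n$ in place of $n$. When $n_0$ is large enough, $N\ge n_0$ ensures $n'\ge n_1$. We obtain $\delta\ge\|(K-T)\Pi_{n'}\|\ge c\tau_0/2$. ∎

## References

1. H. Miki, S. Post, L. Vinet, A. Zhedanov, *A superintegrable finite oscillator in two dimensions with SU(2) symmetry*, arXiv:1208.4142.
2. R. C. Griffiths, *Orthogonal polynomials on the multinomial distribution*, Austral. J. Statist. 13 (1971).
3. P. Iliev, *A Lie-theoretic interpretation of multivariate hypergeometric polynomials*, Compos. Math. 148 (2012).
4. V. X. Genest, L. Vinet, A. Zhedanov, *The multivariate Krawtchouk polynomials as matrix elements of the rotation group representations on oscillator states*, arXiv:1306.4256.
5. P. Iliev, Y. Xu, *Hahn polynomials on polyhedra and quantum integrability*, arXiv:1707.03843.
6. J. Gaboriaud, V. X. Genest, J. Lemieux, L. Vinet, *A superintegrable discrete oscillator and two-variable Meixner polynomials*, arXiv:1502.07293.
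7. V. X. Genest, H. Miki, L. Vinet, G. Yu, *A superintegrable discrete harmonic oscillator based on bivariate Charlier polynomials*, arXiv:1511.09155.
8. V. V. Chea, L. Vinet, *A discrete Smorodinsky–Winternitz I superintegrable system*, arXiv:2608.12899.
9. P.-A. Bernard, V. V. Chea, L. Vinet, *A discrete Smorodinsky–Winternitz II superintegrable system*, arXiv:2608.12909.
10. I. I. Sharapudinov, *Asymptotic properties of Krawtchouk polynomials*, Math. Notes 44 (1988), 855–862.
11. A. Minabutdinov, *The higher order asymptotic expansion of the Krawtchouk polynomials*, arXiv:1508.07421.
12. X.-C. Li, R. Wong, *A uniform asymptotic expansion for Krawtchouk polynomials*, J. Approx. Theory 106 (2000), 155–184.
13. D. Dai, R. Wong, *Global asymptotics of Krawtchouk polynomials: a Riemann–Hilbert approach*, Chin. Ann. Math. Ser. B 28 (2007), 1–34.
14. Q. Chauleur, E. Faou, *Discrete quantum harmonic oscillator and Kravchuk transform*, arXiv:2212.03164.
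15. S. Thangavelu, *Lectures on Hermite and Laguerre Expansions*, Princeton University Press, 1993.
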